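\documentclass{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\g}{\mathfrak g}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}{\widetilde\nabla}
\newcommand{\tX}{\widetilde X}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Two-phase problems in Carnot groups]{Failure of the Alt--Caffarelli--Friedman theorem and optimal regularity for two-phase $p$-Laplacian problems in Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
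We prove that, in every non-commutative Carnot group and for every $p\in(1,\infty)$, minimizers of the two-phase Bernoulli functional with a continuous positive coefficient can fail to be Lipschitz. Thus the Lipschitz theorem of Alt, Caffarelli and Friedman holds in a Carnot group only if the group is Euclidean.

For bounded coefficients we show that the optimal modulus of continuity is $r|\log r|^{1/p}$, when $p=2$ or the group has step two.

We also prove that the Friedland--Hayman inequality is false in every non-commutative Carnot group. This rules out any almost monotonicity formula of Alt--Caffarelli--Friedman type.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{section1}

In this article we study the regularity of minimizers of the two-phase Bernoulli functional in a Carnot group $\G$. Let $\nabla$ be the horizontal gradient and let $\Delta_pu=\sum_iX_i(|\nabla u|^{p-2}X_iu)$, with $1<p<\infty$. The functional is
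\begin{equation}\label{J}
J(u)=\int_\Omega\big(|\nabla u|^p+g\,\chi_{\{u>0\}}\big)\,dx,
\end{equation}
and the associated free boundary problem is
\begin{equation}\label{fb}
\left\{
\begin{array}{ll}
\Delta_pu=0&\hbox{in $\{u\neq0\}$},\\[1mm]
(p-1)\big(|\nabla u^+|^p-|\nabla u^-|^p\big)=g&\hbox{on $\partial\{u>0\}\cap\Omega$}.
\end{array}
\right.
\end{equation}

When $\G=\R^n$ and $p=2$, Alt, Caffarelli and Friedman \cite{ACF} proved that minimizers are locally Lipschitz. Their theorem requires no regularity of the bounded coefficient $g$ (see also \cite{DT}). Our main result shows that it is false as soon as the group is not commutative. Below, $x_1$ is a suitable horizontal coordinate. The notation is explained in Section \ref{section2}.

\begin{thm}[Failure of Lipschitz continuity]\label{main}
Let $\G$ be a non-commutative Carnot group, $1<p<\infty$ and $0<\delta<1$.
\begin{itemize}
\item[(i)] There are a continuous function $g$, with $|g-1|\le\delta$, and a constant $M>0$ such that every minimizer $u$ of \eqref{J} in $B_2$ with boundary values $Mx_1$ has a zero $\bar x\in B_2$ at which
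\[
\limsup_{r\to0}\ \frac1r\,\min\Big\{\sup_{B_r(\bar x)}u^+,\ \sup_{B_r(\bar x)}u^-\Big\}=\infty .
\]
\item[(ii)] There are a Borel function $g$, with $|g-1|\le\delta$, and constants $M,c>0$ such that every minimizer $u$ in $B_2$ with boundary values $Mx_1$ has a zero $\bar x\in B_2$ at which
\[
\sup_{B_r(\bar x)}u^\pm\ge c\,r\,|\log r|^{1/p}\qquad\text{for all small }r .
\]
\end{itemize}
\end{thm}

Such minimizers exist by the direct method, since $g>0$. The rate in (ii) is the worst possible one.

\begin{thm}[Optimal regularity]\label{modulus}
Assume that $p=2$, or that $\G$ has step two. Let $u$ be a bounded minimizer of \eqref{J} in $B_1$, with $g\in L^\infty(B_1)$. Then, for $x,y\in B_{1/2}$,
\[
|u(x)-u(y)|\le C\,d(x,y)\Big(1+\|u\|_{L^\infty(B_1)}+|\log d(x,y)|^{1/p}\Big),
\]
where $C=C(\G,p,\|g\|_{L^\infty})$.
\end{thm}

The idea behind both theorems is the following. Where its slope $\xi$ is large, a minimizer is close to an affine function, and its free boundary is close to the vertical hyperplane $\Pi$ orthogonal to $\xi$. Problem \eqref{fb} then linearizes to a sub-Laplace equation whose right hand side is a single layer on $\Pi$, with density proportional to $|\xi|^{1-p}g$. From one scale to the next, $\xi$ changes by $|\xi|^{1-p}$ times an integral over $\Pi$ of $g$ against the gradient of the fundamental solution $\Gamma$.

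In $\R^n$ this gradient is tangent to $\Pi$, so to first order $\xi$ can only rotate. In the first Heisenberg group, with $p=2$ and $\Pi=\{x_1=0\}$, its normal component is a non-zero multiple of $x_2x_3\Gamma^3$. A coefficient that follows the sign of this kernel increases $|\xi|^p$ by a fixed amount at each scale. We show that the same happens in every non-commutative group.

The main difficulty is that $g$ has to be chosen before the position and the direction of the free boundary are known. To deal with the position, we take $g$ invariant under a one-parameter group of left translations. To deal with the direction, we let $g$ branch along a Cantor set in the center of the group, with one branch for each approximate direction.

The Euclidean theorem rests on the monotonicity formula of \cite{ACF}, which in turn rests on the Friedland--Hayman inequality \cite{FH}. The latter implies that the degrees of two non-trivial, non-negative, homogeneous subharmonic functions with disjoint positivity sets add up to at least $2$. The search for an analogue in the Heisenberg group was undertaken by Ferrari and Forcillo \cite{FF1}. It was later shown in \cite{FF2,FG} that the natural functional need not be monotone. Those examples are the positive and negative parts of smooth harmonic functions, so the functional stays bounded, and boundedness is all that the Lipschitz estimate needs. Garofalo \cite{Ga} proved a monotonicity formula for the right-invariant gradient of a single solution. He asked whether an almost monotonicity formula, in the spirit of \cite{CJK}, is possible in Carnot groups. The answer is negative.

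\begin{thm}[Failure of the Friedland--Hayman inequality]\label{FHthm}
Let $\G$ be a non-commutative Carnot group and $1<p<\infty$. There exist $\alpha\in(0,1)$ and non-trivial continuous functions $u_1,u_2\in W^{1,p}_{\rm loc}(\G)$, both homogeneous of degree $\alpha$, such that
\[
u_i\ge0,\qquad u_1u_2=0,\qquad \Delta_pu_i\ge0\quad\text{weakly in }\G .
\]
The sets $\{u_i>0\}$ are the two sides of a cone which, away from its vertex, is a smooth non-characteristic hypersurface.
\end{thm}

For $p=2$, homogeneity gives
\[
\frac1{r^4}\int_{B_r}|\nabla u_1|^2\,\Gamma\,dx\int_{B_r}|\nabla u_2|^2\,\Gamma\,dx=c\,r^{4(\alpha-1)}\longrightarrow\infty\qquad\text{as }r\to0 .
\]
The same holds with the right-invariant gradient, and for any other functional that has the scaling of the Euclidean one and does not vanish on this pair.

For the Euclidean $p$-Laplacian, the Lipschitz bound was obtained without monotonicity formulas by Dipierro and Karakhanyan \cite{DK} for minimizers. Ferrari and Lederman \cite{FL} obtained it for viscosity solutions, following De Silva and Savin \cite{DS}. These proofs use the regularity of flat free boundaries, and in \cite{FL} the coefficient $g$ is H\"older continuous. Theorem \ref{main} shows that, in a non-commutative group, some assumption beyond the continuity of $g$ is necessary, whatever the method. We make no claim about constant or H\"older continuous $g$. For the one-phase problem in groups of step two we refer to \cite{FFM}.

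Several ideas used here come from earlier work. The alternative in Lemma \ref{alternative} is modelled on \cite{DS,FL}, and the blow-up argument of Lemma \ref{improve} is of the type used in \cite{E}. Following the leading polynomial of a solution from scale to scale, to detect a logarithmic loss of regularity, is done in \cite{ASW} for the unstable obstacle problem. The fact that the double layer kernel does not vanish on vertical planes of the Heisenberg group is known in potential theory, see \cite{OV}. In $\R^n$, the Friedland--Hayman inequality is known to fail when the two phases obey different operators \cite{CDS,ST}. Here there is a single operator.

The plan of the paper is the following. Section \ref{section2} contains notation and preliminaries. Section \ref{section3} studies minimizers that are close to an affine function. We prove Theorem \ref{modulus} in Section \ref{section4}, Theorem \ref{FHthm} in Section \ref{section5} and Theorem \ref{main} in Section \ref{section6}.

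\subsection{Assumptions}
From now on $\G$ is a non-commutative Carnot group and $1<p<\infty$. We always assume that $|g|\le2$, which can be arranged by multiplying $u$ by a constant. Constants that depend only on $\G$ and $p$ are called universal.

\section{Definitions, notation and preliminaries}\label{section2}

\noindent{\bf Notation.} We identify $\G$ with its Lie algebra $\g=\g_1\oplus\dots\oplus\g_\iota$, $\iota\ge2$, through the exponential map (see \cite{BLU2}). We fix a scalar product that makes the layers orthogonal, and write $\g_1=\R^m$. Lebesgue measure is a Haar measure. We denote by $xy$ the group product, by $D_r$ the dilations and by $Q\ge4$ the homogeneous dimension. The projection $\pi:\G\to\R^m$ is a homomorphism. For $e\in\R^m$ we set
\[
X_ef(x)=\frac d{ds}\Big|_{s=0}f\big(x(se)\big),\qquad \tX_ef(x)=\frac d{ds}\Big|_{s=0}f\big((se)x\big).
\]
These fields are divergence free, and each $X_e$ commutes with each $\tX_{e'}$. The corresponding gradients are $\nabla$ and $\tn$. Sobolev spaces are those defined by $\nabla$.

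We fix a symmetric, subadditive homogeneous norm $N$, smooth away from $0$ (see \cite{HS}), with $|\pi(x)|\le N(x)$. The distance $d(x,y)=N(x^{-1}y)$ is equivalent to the Carnot--Carath\'eodory distance. Its balls are $B_r(x)$, and $B_r=B_r(0)$.

Let $Z=\{e\in\g_1:[e,\g]=0\}$. Since $\G$ is not commutative, $Z\ne\g_1$. We fix a unit vector
\begin{equation}\label{e1}
e_1\in\g_1,\qquad e_1\perp Z,
\end{equation}
and write $\xi_1=\langle\xi,e_1\rangle$ and $x_1=\langle\pi(x),e_1\rangle$.

An \emph{affine function} is one of the form $\ell(x)=c+\langle\xi,\pi(x)\rangle$, so that $\nabla\ell=\xi$. For a unit vector $\nu\in\R^m$, the \emph{vertical hyperplane} $\Pi_\nu=\{\langle\nu,\pi(x)\rangle=0\}$ is a normal subgroup. If $\nabla\ell=\nu$ and $\sigma$ is the Euclidean area, then
\begin{equation}\label{lines}
\int f\,dx=\int_{\{\ell=0\}}\int_\R f\big(y(s\nu)\big)\,ds\,d\sigma(y),\qquad \ell\big(y(s\nu)\big)=s .
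\end{equation}
If $z\in W^{1,1}(\G)$ has compact support, then $2\sup|z|\le\int|X_\nu z|\,ds$ on almost every line in \eqref{lines}. Hence
\begin{equation}\label{slab}
\big|\{|\ell|\le|z|\}\big|\le\int|\nabla z|\,dx .
\end{equation}
We also use the Poincar\'e inequality, the Rellich theorem and the Sobolev inequality $\|z\|_{L^{Q/(Q-1)}}\le C\|\nabla z\|_{L^1}$, see \cite{GN}.

The linearization of $\Delta_p$ at an affine function with unit gradient $\nu$ is the sub-Laplacian
\[
L_\nu=\sum_{i,j}(a_\nu)_{ij}X_iX_j,\qquad a_\nu=I+(p-2)\,\nu\otimes\nu .
\]
It is hypoelliptic. It has a fundamental solution $\Gamma_\nu$, with $-L_\nu\Gamma_\nu=\delta_0$, which is positive and smooth away from $0$, homogeneous of degree $2-Q$, and satisfies $\Gamma_\nu(x^{-1})=\Gamma_\nu(x)$ (see \cite{Fo} and \cite[Chapter 5]{BLU2}). The derivatives of $\Gamma_\nu$ are locally bounded away from $0$, uniformly in $\nu$ \cite{BLU1}. Consequently there is a universal $C_0\ge1$ such that, if $L_\nu f=0$ and $|f|\le1$ in $B_{1/2}$, then
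\begin{equation}\label{interior}
|\nabla f(0)|\le C_0,\qquad |f(x)-f(0)-\langle\nabla f(0),\pi(x)\rangle|\le C_0N(x)^2\quad\text{in }B_{1/4}.
\end{equation}

\begin{defn}
A function $u\in W^{1,p}(\Omega)$ is a \emph{minimizer in $\Omega$ with coefficient $g$} if $J(u)\le J(v)$ whenever $v-u\in W_0^{1,p}(\Omega)$.
\end{defn}

If $u$ is a minimizer in $B_r(x)$, then $y\mapsto u(xD_ry)/(Mr)$ is a minimizer in $B_1$ with coefficient $M^{-p}g(xD_ry)$.

\begin{lem}\label{holder}
Minimizers are locally H\"older continuous. Moreover, for each $\eta>0$ there is $\eps_0>0$ with the following property. If $v$ is a minimizer in $B_1$ with coefficient $\eps g$, $\eps\le\eps_0$, and $\osc_{B_1}v\le1$, then $|v-h|\le\eta$ in $B_{1/2}$ for some $p$-harmonic function $h$ in $B_{3/4}$ with $\osc h\le1$.
\end{lem}

\begin{proof}
Let $\eps\le1$, and let $h$ be the $p$-harmonic replacement of $v$ in a ball $B_r(x)$. By minimality,
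\begin{equation}\label{repl}
\int_{B_r(x)}(|\nabla v|+|\nabla h|)^{p-2}|\nabla v-\nabla h|^2\le C\eps r^Q .
\end{equation}
Together with the H\"older estimate for $p$-harmonic functions \cite{CDG}, this gives a universal $\beta\in(0,1)$ such that
\[
\int_{B_s(x)}|\nabla v|^p\le C\Big(\frac sr\Big)^{Q-p+p\beta}\int_{B_r(x)}|\nabla v|^p+Cr^Q\qquad\text{for }s<r .
\]
The usual iteration (see \cite{Gi}) and the Poincar\'e inequality yield a local H\"older bound in terms of $\|\nabla v\|_{L^p}$. If $\osc_{B_1}v\le1$, Caccioppoli's inequality bounds $\|\nabla v\|_{L^p(B_{3/4})}$. Then \eqref{repl} in $B_{3/4}$ shows that $\|v-h\|_{L^p}\to0$ as $\eps\to0$. Since $v$ and $h$ are uniformly H\"older continuous in $B_{5/8}$, the claim follows.
\end{proof}

We set $q=\max\{2,p\}$, and define $V(t)=t^2$ for $0\le t\le1$ and $V(t)=t^p$ for $t\ge1$. Then $V(at)\le a^qV(t)$ for $a\ge1$, and
\begin{equation}\label{young}
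t\le\mu+V(t)/\mu\qquad\text{for }t\ge0,\ 0<\mu\le1 .
\end{equation}
We will need the following form of De Giorgi's lemma.

\begin{lem}\label{DG}
Let $f_j\in W^{1,1}(B_1)$, with $|f_j|\le1$. Assume that, for all $k\in\R$, $r<R\le 1$ and $B_R(x)\subset B_1$,
\[
\int_{B_r(x)}|\nabla(f_j-k)^\pm|\le C(R-r)^{-q}\big|\{(f_j-k)^\pm>0\}\cap B_R(x)\big| .
\]
Then a subsequence converges in $L^1_{\rm loc}$ to a function $f$. The convergence is locally uniform in any open set where $f$ is continuous.
\end{lem}

\begin{proof}
The first assertion is Rellich's theorem. Let $f$ be continuous near $x$ and let $\tau>0$. Choose $R$ such that $\osc_{B_R(x)}f\le\tau$. Set
\[
k_i=f(x)+(3-2^{-i})\tau,\qquad R_i=\tfrac12(1+2^{-i})R,\qquad m_i=|\{f_j>k_i\}\cap B_{R_i}(x)| .
\]
Apply the Sobolev inequality to $(f_j-k_i)^+$ times a cutoff function. This gives
\[
\tau2^{-i-1}m_{i+1}^{1-1/Q}\le C_R\,2^{qi}m_i .
\]
Therefore $m_i\to0$ as $i\to\infty$, provided that $m_0$ is small. This is the case for large $j$, and so $f_j\le f(x)+3\tau$ in $B_{R/2}(x)$. The lower bound is proved in the same way.
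\end{proof}

\section{Flat minimizers}\label{section3}

In the next two lemmas $v$ is a minimizer in $B_1$ with coefficient $\eps g$, and
\begin{equation}\label{setting}
v=\ell+\phi,\qquad\nabla\ell=\nu,\quad|\nu|=1,\qquad\|\phi\|_{L^\infty(B_1)}\le\lambda,\qquad0<\eps\le\lambda,
\end{equation}
where $\ell$ is affine and $\lambda$ is smaller than a universal constant.

Let $H(\zeta)=|\nu+\zeta|^p-1-p\langle\nu,\zeta\rangle$. By considering separately $|\zeta|\le1/2$ and $|\zeta|\ge1/2$, we see that
\[
cV(|\zeta|)\le H(\zeta)\le CV(|\zeta|),\qquad|DH(\zeta)-pa_\nu\zeta|\le CV(|\zeta|).
\]
In particular,
\begin{equation}\label{taylor}
\big|H(\zeta+\zeta')-H(\zeta)-p\langle a_\nu\zeta,\zeta'\rangle\big|\le C\big(|\zeta'|^2+|\zeta'|V(|\zeta|)\big)\qquad\text{for }|\zeta'|\le1 .
\end{equation}
The gradient of a function in $W_0^{1,p}$ has zero integral. Hence minimality reads
\begin{equation}\label{min}
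\int H(\nabla\phi)\le\int H(\nabla\hat\phi)+\eps\int g\,\big(\chi_{\{\ell+\hat\phi>0\}}-\chi_{\{\ell+\phi>0\}}\big)\qquad\text{if }\hat\phi-\phi\in W_0^{1,p}.
\end{equation}

\begin{lem}\label{cacc}
Assume \eqref{setting}. For $k\in\R$, $r<R\le1$ and $B_R(x)\subset B_1$,
\[
\int_{B_r(x)}V\big(|\nabla(\phi-k)^\pm|\big)\le C\lambda^2(R-r)^{-q}\big|\{(\phi-k)^\pm>0\}\cap B_R(x)\big| .
\]
In particular, $\int_{B_{3/4}}V(|\nabla\phi|)\le C\lambda^2$, and $\phi/\lambda$ satisfies the hypothesis of Lemma \ref{DG}.
\end{lem}

\begin{proof}
We treat the sign $+$, the other one being analogous. We may assume that $|k|\le\lambda$. Set $A_s=\{\phi>k\}\cap B_s(x)$ and $I(s)=\int_{A_s}V(|\nabla\phi|)$.

For $r\le s<t\le R$, take cutoff functions $\eta,\eta'$ supported in $B_t(x)$, with gradients bounded by $C/(t-s)$, such that $\eta=1$ in $B_s(x)$ and $\eta'=1$ on $\supp\eta$. We use $\hat\phi=\phi-\eta(\phi-k)^+$ in \eqref{min}.

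At a point where the two characteristic functions differ, we have $\eta>0$, $k\le\hat\phi<\phi$ and $\ell+\hat\phi\le0<\ell+\phi$. So at such a point $|\ell+k|\le\eta'(\phi-k)^+$. By \eqref{slab}, the measure of the set of these points is at most $\int_{A_t}|\nabla\phi|+C\lambda|A_t|/(t-s)$. Since $\nabla\hat\phi=0$ in $A_s$ and $\eps\le\lambda$, we obtain
\[
I(s)\le C_1\big(I(t)-I(s)\big)+C\lambda^2(t-s)^{-q}|A_R|+C_2\eps\int_{A_t}|\nabla\phi| .
\]
By \eqref{young} with $\mu=2C_2\eps$, the last term is at most $\frac12I(t)+C\eps^2|A_R|$. Thus
\[
I(s)\le\frac{C_1+1/2}{C_1+1}\,I(t)+C\lambda^2(t-s)^{-q}|A_R|,
\]
and the estimate follows from \cite[Lemma 6.1]{Gi}. For the last assertion we use \eqref{young} with $\mu=\lambda$.
\end{proof}

We now linearize the problem.

\begin{lem}\label{linear}
Assume \eqref{setting}, and let $\varphi\in C_0^\infty(B_{1/2})$. Then
\begin{equation}\label{lin1}
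\Big|\int\phi\,L_\nu\varphi\Big|\le C\big(\sqrt{\eps\lambda}+\lambda^2\big),
\end{equation}
where $C$ depends also on $\varphi$. Suppose in addition that $g$ is Lipschitz in the Euclidean $d_0$-neighborhood of $\{\ell=0\}\cap\supp\varphi$, and that $\lambda$ is small depending on $d_0$. Then
\begin{equation}\label{lin2}
\Big|p\int\phi\,L_\nu\varphi-\eps\int_{\{\ell=0\}}g\varphi\,d\sigma\Big|\le C\lambda^{5/4},
\end{equation}
where $C$ depends also on that Lipschitz constant.
\end{lem}

\begin{proof}
We may assume that $|\varphi|+|\nabla\varphi|\le1$. For $|t|\le\lambda$ let
\[
W(t)=\int g\,\big(\chi_{\{\ell+\phi+t\varphi>0\}}-\chi_{\{\ell+\phi>0\}}\big).
\]
By \eqref{min}, \eqref{taylor} and Lemma \ref{cacc},
\begin{equation}\label{var}
0\le-pt\int\phi\,L_\nu\varphi+\eps W(t)+C(t^2+|t|\lambda^2).
\end{equation}
The integrand of $W$ vanishes outside $\{|\ell|\le2\lambda\}\cap\supp\varphi$. Hence $|W(t)|\le C\lambda$, and the choice $t=\pm\sqrt{\eps\lambda}$ gives \eqref{lin1}.

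To prove \eqref{lin2} we compute $W$ along the segments $\{y(s\nu):|s|\le2\lambda\}$, with $y\in\{\ell=0\}\cap B_{5/8}$. They cover the set above and lie in $B_{3/4}$. If $z$ is a function on such a segment, the conditions $s+z(s)>0$ and $s+z(0)>0$ differ on a set of length at most $2\osc z$. So we may replace $\phi$ and $\varphi$ by their values at $y$, at a cost of at most
\[
C\int_{-2\lambda}^{2\lambda}\big(|\nabla\phi|+\lambda\big)\,ds .
\]
After this replacement the integral over the segment is $t\varphi(y)g(y)+O(\lambda^2)$. Using \eqref{lines}, then \eqref{young} with $\mu=\lambda^{1/2}$, and Lemma \ref{cacc}, we get
\[
\Big|W(t)-t\int_{\{\ell=0\}}g\varphi\,d\sigma\Big|\le C\int_{B_{3/4}\cap\{|\ell|\le2\lambda\}}|\nabla\phi|+C\lambda^2\le C\lambda^{3/2}.
\]
Now \eqref{lin2} follows from \eqref{var} with $t=\pm\lambda^{5/4}$.
\end{proof}

For a minimizer $u$ in $B_r(x)$ and $\xi\in\R^m$, we measure flatness by
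\[
\E(x,r,\xi)=\frac1r\,\min_{c\in\R}\ \sup_{y\in B_r}\big|u(xy)-c-\langle\xi,\pi(y)\rangle\big| .
\]
We fix $\rho=1/(8C_0)$, with $C_0$ as in \eqref{interior}.

\begin{lem}[Improvement of flatness]\label{improve}
There are universal constants $\bar\lambda,K>0$ with the following property. Let $u$ be a minimizer in $B_r(x)$ with coefficient $g$, and suppose that
\[
\E(x,r,\xi)\le\lambda|\xi|,\qquad K|\xi|^{-p}\le\lambda\le\bar\lambda .
\]
Then there is $\xi'$ such that $|\xi'-\xi|\le C_0\lambda|\xi|$ and $\E(x,\rho r,\xi')\le\lambda|\xi|/4$.
\end{lem}

\begin{proof}
After rescaling by $r$ and $|\xi|$ we are in the situation \eqref{setting}, with $\eps=|\xi|^{-p}$. If the lemma is false, there are counterexamples $v_j=\ell_j+\phi_j$ with $\lambda_j\to0$, $\eps_j/\lambda_j\to0$ and $\nu_j\to\nu$.

By Lemmas \ref{cacc} and \ref{DG}, a subsequence of $\phi_j/\lambda_j$ converges in $L^1_{\rm loc}$ to a function $f$ with $|f|\le1$. By \eqref{lin1}, $L_\nu f=0$ in $B_{1/2}$. Thus $f$ is smooth there, and the convergence is uniform in $B_{1/4}$. In view of \eqref{interior}, the vector $\xi_j'=\xi_j+\lambda_j|\xi_j|\nabla f(0)$ satisfies the conclusion for large $j$, which is a contradiction.
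\end{proof}

The next lemma provides the starting point for Theorem \ref{main}.

\begin{lem}\label{start}
If $M$ is large and $u$ is a minimizer in $B_2$ with boundary values $Mx_1$, then $|u-Mx_1|\le CM^{1-p}$ in $B_2$, with $C$ universal.
\end{lem}

\begin{proof}
Let $\phi=u/M-x_1\in W_0^{1,p}(B_2)$ and $\eps=M^{-p}$. For $k\ge0$ let $A_k=\{\phi>k\}$. We use $\hat\phi=\min\{\phi,k\}$ in \eqref{min}. As in Lemma \ref{cacc}, \eqref{slab} gives $\int_{A_k}V(|\nabla\phi|)\le C\eps\int_{A_k}|\nabla\phi|$. Then \eqref{young} gives $\int_{A_k}|\nabla\phi|\le C\eps|A_k|$.

By the Sobolev inequality, the function $m(k)=\int(\phi-k)^+$ satisfies $m\le C\eps(-m')^{1+1/Q}$ and $m(0)\le C\eps$. Hence $m(k)=0$ for some $k\le C\eps$. The lower bound is analogous.
\end{proof}

We increase $K$ so that it exceeds the constant in Lemma \ref{start}. We decrease $\bar\lambda$ so that $C_0\bar\lambda\le1/2$ and $(1+C_0\bar\lambda)^p\le2$. We set $M_*=(K/\bar\lambda)^{1/p}$.

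\begin{rem}\label{iterate}
Lemma \ref{improve} can be iterated. Starting from $\xi^0=\xi$, we obtain vectors $\xi^i$ such that
\begin{equation}\label{iter}
\begin{gathered}
\E(x,\rho^ir,\xi^i)\le\lambda_i|\xi^i|,\qquad|\xi^{i+1}-\xi^i|\le C_0\lambda_i|\xi^i|,\\
\text{where }\ \lambda_i=\max\{2^{-i}\lambda,\,K|\xi^i|^{-p}\}.
\end{gathered}
\end{equation}
Indeed, our choice of $\bar\lambda$ ensures that $\lambda_i|\xi^i|/4\le\lambda_{i+1}|\xi^{i+1}|$. The iteration stops only if $|\xi^i|<M_*$, and in that case $\E(x,\rho^ir,\xi^i)\le C$. Since $|\xi^{i+1}|^p\le(1+C2^{-i})|\xi^i|^p+C$, we also have
\begin{equation}\label{growth}
|\xi^i|^p\le C\big(|\xi^0|^p+i\big).
\end{equation}
\end{rem}

\section{Optimal modulus of continuity}\label{section4}

Under the assumptions of Theorem \ref{modulus}, $p$-harmonic functions have locally H\"older continuous horizontal gradient. For $p=2$ this is classical. For general $p$ it is proved in \cite{MZ} for Heisenberg groups and in \cite{CM} in step two. Thus there are universal $\beta,C>0$ such that, if $h$ is $p$-harmonic in $B_{3/4}$ and $\osc h\le1$, then
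\begin{equation}\label{C1}
|\nabla h(0)|\le C,\qquad|h(y)-h(0)-\langle\nabla h(0),\pi(y)\rangle|\le CN(y)^{1+\beta}\quad\text{in }B_{1/4}.
\end{equation}
This is the only use of those assumptions. Given $u$ and $x$, we write $a(r)=r^{-1}\osc_{B_r(x)}u$.

\begin{lem}\label{alternative}
There are universal $\theta\in(0,1/4)$ and $M_1$ such that, if $u$ is a minimizer in $B_r(x)$ and $a(r)\ge M_1$, then one of the following holds:
\begin{itemize}
\item[(i)] $a(\theta r)\le a(r)/2$;
\item[(ii)] $\E(x,\theta r,\xi)\le\bar\lambda|\xi|$ for some $\xi$ with $M_*\le|\xi|\le Ca(r)$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $\theta$ so that $C\theta^\beta\le\bar\lambda/16$ in \eqref{C1}. If $M_1$ is large, Lemma \ref{holder} applies to $u(xD_ry)/(ra(r))$ with $\eta=\theta\bar\lambda/16$. For $\xi=a(r)\nabla h(0)$ we get $\E(x,\theta r,\xi)\le\bar\lambda a(r)/8$. If $|\xi|\le a(r)/8$, this implies (i). Otherwise it implies (ii), provided that $M_1\ge8M_*$.
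\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{modulus}]
Fix $x\in B_{1/2}$ and let $A=C(1+\|u\|_{L^\infty(B_1)})$, with $C$ large. We call a radius $r$ \emph{good} if $a(r)\le A$. The radius $1/2$ is good.

Let $r$ be good. If $a(r)<M_1$, or if (i) holds in Lemma \ref{alternative}, then $\theta r$ is good. Otherwise we start the iteration of Remark \ref{iterate} in $B_{\theta r}(x)$. While it lasts, \eqref{iter} and \eqref{growth} give
\[
a(\rho^i\theta r)\le C\big(A+i^{1/p}\big)\le C\big(A+|\log(\rho^i\theta r)|^{1/p}\big).
\]
If it stops at step $i$, then $a(\rho^i\theta r)\le C$. So this radius is good, and we begin again.

We obtain a sequence of radii tending to $0$, with consecutive ratios equal to $\theta$ or $\rho$, along which $a(r)\le C(A+|\log r|^{1/p})$. The same bound then holds for every $r\le1/2$, which proves the theorem.
\end{proof}

\section{Failure of the Friedland--Hayman inequality}\label{section5}

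Non-commutativity enters the proofs of Theorems \ref{main} and \ref{FHthm} through the following lemma. In $\R^n$, by contrast, the normal derivative of $\Gamma_\nu$ vanishes on $\Pi_\nu$ for every $\nu$.

\begin{lem}\label{key}
Let $|\nu|=1$ and $e\in\R^m\setminus\{0\}$. If $\tX_e\Gamma_\nu=0$ on $\Pi_\nu\setminus\{0\}$, then $\langle e,\nu\rangle\ne0$ and $e\in Z$.
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma_\nu$. Since $\Gamma$ is positive and tends to $0$ at infinity, it cannot be constant on an unbounded curve.

Suppose that $\langle e,\nu\rangle=0$, and take $x\in\g_\iota\setminus\{0\}$. The unbounded curve $s\mapsto(se)x$ lies in $\Pi_\nu\setminus\{0\}$, and $\Gamma$ is constant on it. This is impossible, so $\langle e,\nu\rangle\neq0$.

The symmetry of $\Gamma$ gives $X_e\Gamma(x)=-\tX_e\Gamma(x^{-1})$. Hence $X_e\Gamma$ also vanishes on $\Pi_\nu\setminus\{0\}$. For $x\in\Pi_\nu\setminus\{0\}$, the curve
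\[
c(s)=(se)\,x\,(se)^{-1}=\sum_k\frac{s^k}{k!}(\operatorname{ad}e)^kx
\]
lies in $\Pi_\nu\setminus\{0\}$, and $\frac d{ds}\Gamma(c(s))=(\tX_e\Gamma-X_e\Gamma)(c(s))=0$. So the polynomial $c$ is bounded, and therefore $[e,x]=0$. As $\g=\R e\oplus\Pi_\nu$, we conclude that $e\in Z$.
\end{proof}

We fix a cutoff function $\omega\in C_0^\infty(B_{1/2})$ which equals $1$ near $0$ and is a non-increasing function of $N$. We let $S=\{N=1\}$, and we denote by $\varsigma$ the measure on $S$ for which $dx=r^{Q-1}dr\,d\varsigma$.

\begin{proof}[\bf Proof of Theorem \ref{FHthm}]
Write $L=L_{e_1}$ and $\Gamma=\Gamma_{e_1}$.

\smallskip
\emph{Step 1.} Let $F$ be smooth in $\G\setminus\{0\}$ and homogeneous of degree $-1$. Define
\[
\Psi(x)=-\int\Big[\Gamma(x^{-1}y)-\Gamma(y)+(1-\omega(y))\langle\pi(x),\tn\Gamma(y)\rangle\Big]F(y)\,dy .
\]
By Taylor's formula the bracket is $O(N(y)^{-Q})$ at infinity, so the integral converges. We have $L\Psi=F$, and thus $\Psi$ is smooth away from $0$. A change of variables gives
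\begin{align*}
\frac{\Psi(D_rx)}r-\Psi(x)&=\int\big(\omega(D_ry)-\omega(y)\big)\langle\pi(x),\tn\Gamma(y)\rangle F(y)\,dy\\
&=\langle b(F),\pi(x)\rangle\log\frac1r,\qquad\text{where }\ b(F)=\int_SF\,\tn\Gamma\,d\varsigma .
\end{align*}
Therefore $\Psi=\psi-\langle b(F),\pi(x)\rangle\log N$, with $\psi$ homogeneous of degree $1$.

\smallskip
\emph{Step 2.} Consider the vectors $b(x_1W)$, where $W$ is smooth, positive and homogeneous of degree $-2$. They form a convex cone, and we claim that it is all of $\R^m$. Otherwise it lies in a closed half-space, so there is $e\neq0$ with $x_1\tX_e\Gamma\ge0$ on $S$. By continuity and homogeneity, $\tX_e\Gamma=0$ on $\Pi_{e_1}\setminus\{0\}$. Lemma \ref{key} gives $e\in Z$ and $\langle e,e_1\rangle\ne0$, which contradicts \eqref{e1}.

We can thus choose $W>0$ with $b(x_1W)=e_1$. For this choice,
\[
\Psi=\psi-x_1\log N,\qquad L\Psi=x_1W .
\]

\emph{Step 3.} For $\beta\ge1$ and $0<\eps\le1/\beta$, let
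\[
w=N^{-\eps}(x_1+\eps\psi),\qquad U_\pm=\pm w+\beta\eps^2w^2N^{\eps-1}.
\]
These functions are homogeneous of degree $\alpha=1-\eps$. If $\eps$ is small, $U_\pm$ has the sign of $\pm w$, and $X_{e_1}w>0$ in $\G\setminus\{0\}$. In a neighborhood of $S$ we have, in the $C^2$ norm,
\[
U_\pm=\pm(x_1+\eps\Psi)+\beta\eps^2x_1^2/N+O(\eps^2)=\pm x_1+O(\eps),
\]
with constants independent of $\beta$. Hence
\[
\Delta_pU_\pm=\pm\eps x_1W+\beta\eps^2L(x_1^2/N)+O(\eps^2).
\]
On $S$ we have $L(x_1^2/N)\ge2(p-1)-C|x_1|$. On $S\cap\{\pm w\ge0\}$ we also have $\pm x_1\ge|x_1|-C\eps$. So, on the latter set,
\[
\Delta_pU_\pm\ge\eps(c-C\beta\eps)|x_1|+\eps^2\big(2(p-1)\beta-C\big).
\]
This is positive if we take first $\beta$ large and then $\eps$ small. By homogeneity, $\Delta_pU_\pm>0$ in $\{U_\pm>0\}$.

Let $u_1$ and $u_2$ be the positive parts of $U_+$ and $U_-$. Testing with $\varphi\min\{u_i/t,1\}$ and letting $t\to0$, we see that $u_i$ is a weak subsolution in $\G\setminus\{0\}$. Since $|\nabla u_i|\le CN^{-\eps}$, it belongs to $W^{1,p}_{\rm loc}(\G)$. Cutting off a test function in $B_r$ produces an error $O(r^{Q-1-\eps(p-1)})$, which tends to $0$. Thus $u_i$ is a weak subsolution in $\G$.
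\end{proof}

\section{Failure of Lipschitz continuity}\label{section6}

We write $\Pi=\Pi_{e_1}$, and we let $P:\G\to\Pi$ be the projection $Px=(-x_1e_1)\,x$. It commutes with dilations. Since the last layer $\g_\iota$ is central,
\begin{equation}\label{P}
P\big(z(se_1)x\big)=z\,Px\qquad\text{for }z\in\g_\iota,\ s\in\R .
\end{equation}
Our coefficients will be functions of $Px$. The slopes will stay in the convex cone
\[
\C=\{\xi\in\R^m:\ \xi_1\ge|\xi|/2\},
\]
which contains $e_1+\zeta$ whenever $|\zeta|\le1/4$. If $\nu\in\C$ is a unit vector, each curve $s\mapsto(se_1)x$ crosses $\Pi_\nu$ exactly once, transversally. So $P$ is a diffeomorphism from $\Pi_\nu$ onto $\Pi$.

\begin{defn}
A minimizer $u$ is \emph{flat in $B_r(x)$ with slope $\xi\neq0$} if $u(x)=0$ and $\E(x,r,\xi)\le K|\xi|^{1-p}$.
\end{defn}

The error allowed in this definition has the same order as the gain in slope that we expect from one scale. We therefore need a more precise way of measuring slopes. For a unit vector $\nu$, let
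\[
\Phi=L_\nu\big((1-\omega)\tn\Gamma_\nu\big),\qquad\F^\nu_r(u)=\frac1r\int\Phi(y)\,u(D_ry)\,dy .
\]
The vector field $\Phi$ is smooth and supported in $B_{1/2}$. In the sense of distributions, $\Phi=-\tn\delta_0-L_\nu(\omega\tn\Gamma_\nu)$. Hence $\F_r^\nu(\ell)=\nabla\ell$ for every affine function $\ell$, and
\begin{equation}\label{Fslope}
|\F_r^\nu(u)-\xi|\le\|\Phi\|_{L^1}\,\E(0,r,\xi).
\end{equation}
By homogeneity,
\begin{equation}\label{Fdiff}
\F^\nu_\rho(u)-\F^\nu_1(u)=\int u\,L_\nu\varphi_\nu,\qquad\varphi_\nu=(\omega-\omega\circ D_{1/\rho})\,\tn\Gamma_\nu .
\end{equation}
Note that $\varphi_\nu$ is smooth, with compact support in $B_{1/2}\setminus\{0\}$.

We first show that, for a given direction, one can push the slope towards $e_1$ over a single scale.

\begin{lem}\label{onescale}
Let $\nu\in\C$ be a unit vector and $0<\delta<1$. There are a smooth function $\gamma:\Pi\setminus\{0\}\to[-\delta,\delta]$, homogeneous of degree $0$, and constants $\kappa,\tau,R,M>0$ with the following property. Let $u$ be a minimizer in $B_1$ whose coefficient satisfies
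\[
g(x)=1+\gamma(Px)\qquad\text{whenever }R^{-1}\le N(Px)\le R .
\]
If $u$ is flat in $B_1$ with slope $\xi$, where $|\xi|\ge M$ and $\big|\xi/|\xi|-\nu\big|\le\tau$, then
\[
\F_\rho^\nu(u)-\F_1^\nu(u)=\kappa|\xi|^{1-p}(e_1+\zeta),\qquad|\zeta|\le1/8 .
\]
\end{lem}

\begin{proof}
For $\gamma$ smooth on $\Pi\setminus\{0\}$ and homogeneous of degree $0$, let
\[
T(\gamma)=\frac1p\int_{\Pi_\nu}(\gamma\circ P)\,\varphi_\nu\,d\sigma\in\R^m .
\]
Let $e$ be orthogonal to the range of the linear map $T$. Choose $\gamma$ so that $\gamma\circ P=N^{Q-1}\tX_e\Gamma_\nu$ on $\Pi_\nu$. The function $\omega-\omega\circ D_{1/\rho}$ is non-negative, and it is positive on some sphere $\{N=r\}$. So $\langle T(\gamma),e\rangle=0$ forces $\tX_e\Gamma_\nu=0$ on $\Pi_\nu\setminus\{0\}$, and Lemma \ref{key} gives $e\in Z$. By \eqref{e1}, it follows that $e_1$ is in the range of $T$. We fix $\gamma$ with $|\gamma|\le\delta$ and $T(\gamma)=\kappa e_1$, $\kappa>0$.

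Next we check that $T(1)=0$. The function $f=|\langle\nu,\pi(x)\rangle|$ satisfies $L_\nu f=2(p-1)\,\sigma|_{\Pi_\nu}$. It is homogeneous of degree $1$, so $\F^\nu_\rho(f)=\F^\nu_1(f)$. The claim follows from \eqref{Fdiff}.

Choose $R$ so that $R^{-1}<N(Px)<R$ on the compact set $\Pi_\nu\cap\supp\varphi_\nu$. Let $u$ be as in the statement, and write $u=|\xi|(\ell+\phi)$ with
\[
\nabla\ell=\nu'=\xi/|\xi|,\qquad|\phi|\le K\eps,\qquad\eps=|\xi|^{-p}.
\]
Since $u(0)=0$, we have $|\ell(0)|\le K\eps$. Hence $\{\ell=0\}$ tends to $\Pi_\nu$ as $\tau\to0$ and $M\to\infty$, and \eqref{lin2} applies with $\lambda=K\eps$. Moreover,
\[
\Big|\int\phi\,(L_\nu-L_{\nu'})\varphi_\nu\Big|\le C\eps\tau .
\]
By \eqref{Fdiff},
\[
|\xi|^{p-1}\big(\F^\nu_\rho(u)-\F^\nu_1(u)\big)=\frac1\eps\int\phi\,L_\nu\varphi_\nu=T(1+\gamma)+o(1)=\kappa e_1+o(1),
\]
where $o(1)\to0$ as $\tau\to0$ and $M\to\infty$, uniformly in $u$.
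\end{proof}

We now build a single coefficient that works for all directions in $\C$.

\begin{prop}\label{step}
Let $0<\delta<1$. There are $\theta\in(0,1/4)$, $M_0>0$, points $z_1,\dots,z_J\in\g_\iota$ and a continuous function $\gamma:\Pi\to[-\delta,\delta]$ such that:
\begin{itemize}
\item[(a)] The balls $B_\theta(z_j)$ are disjoint and contained in $B_1$, and $\gamma$ vanishes outside $U=(\Pi\cap B_1)\setminus\bigcup_jB_\theta(z_j)$.
\item[(b)] Let $u$ be a minimizer in $B_1$, with $g(x)=1+\gamma(Px)$ whenever $Px\in U$. Assume that $u$ is flat in $B_1$ with slope $\xi\in\C$, $|\xi|\ge M_0$. Then there is a point $x'=z_j(se_1)\in B_{1/2}$ such that $u$ is flat in $B_\theta(x')$, with a slope $\xi'\in\C$ satisfying
\[
\xi'_1\ge\xi_1+|\xi|^{1-p}.
\]
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1. The coefficient.} By compactness, there are unit vectors $\nu_1,\dots,\nu_J\in\C$ such that every unit vector of $\C$ lies within $\tau_j/2$ of some $\nu_j$. Here $\gamma_j,\kappa_j,\tau_j,R_j$ are given by Lemma \ref{onescale} for $\nu_j$. Choose distinct points $z_j\in\g_\iota\cap B_{1/4}$, and $r_*\le1/4$ such that the balls $B_{r_*}(z_j)$ are disjoint.

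Let $r_i=\rho^i/2$ and $\theta=r_n$, where $n$ is a large integer to be chosen. Take a continuous function $\eta:\R\to[0,1]$ which vanishes outside $(\theta,r_*)$ and equals $1$ on $[2\theta,r_*/2]$. We define
\[
\gamma(y)=\sum_j\eta\big(N(z_j^{-1}y)\big)\,\gamma_j(z_j^{-1}y).
\]
Then (a) holds. We will choose $n$ first, and then $M_0$ large depending on $n$.

\smallskip
\emph{Step 2. The new center.} Let $u$ be as in (b), and pick $j$ with $\big|\xi/|\xi|-\nu_j\big|\le\tau_j/2$. Since $u(0)=0$ and $\pi(z_j)=0$, flatness gives
\[
\big|u(z_j(se_1))-s\xi_1\big|\le2K|\xi|^{1-p}\qquad\text{for small }s .
\]
As $u$ is continuous, it vanishes at a point $x'=z_j(se_1)$ with $|s|\le4K|\xi|^{-p}$. For $M_0$ large we have $x'\in B_{1/2}$, and then $\E(x',1/2,\xi)\le2K|\xi|^{1-p}$.

We apply Remark \ref{iterate} in $B_{1/2}(x')$, with $\lambda=2K|\xi|^{-p}$. If $M_0$ is large depending on $n$, the slopes $\xi^0=\xi,\ \xi^1,\dots,\xi^n$ are all defined and satisfy
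\begin{equation}\label{close}
|\xi^{i+1}-\xi^i|\le C|\xi|^{1-p},\qquad\frac12\le\frac{|\xi^i|^p}{|\xi|^p}\le2,\qquad\Big|\frac{\xi^i}{|\xi^i|}-\nu_j\Big|\le\tau_j,
\end{equation}
with $C$ universal. By \eqref{iter}, $u$ is flat in $B_{r_i}(x')$ with slope $\xi^i$ for $2\le i\le n$. We take $\xi'=\xi^n$.

\smallskip
\emph{Step 3. The gain.} Let $\F_r$ denote $\F_r^{\nu_j}$ applied to the function $y\mapsto u(x'y)$. By \eqref{P},
\[
g(x'D_rx)=1+\gamma_j(Px)\qquad\text{whenever }2\theta\le rN(Px)\le r_*/2 .
\]
Hence there is $i_0\ge2$, independent of $n$, such that Lemma \ref{onescale} applies to $u(x'D_{r_i}x)/r_i$ for $i_0\le i<n-i_0$. Adding up these steps and using \eqref{close}, we get
\[
\F_{r_{n-i_0}}-\F_{r_{i_0}}=t(e_1+\zeta),\qquad|\zeta|\le\tfrac18,\qquad t\ge\tfrac12(n-2i_0)\,\kappa_j\,|\xi|^{1-p}.
\]
We estimate the $2i_0$ remaining steps by \eqref{close}, and the two endpoints by \eqref{Fslope}. This gives
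\[
|\xi'-\xi-t(e_1+\zeta)|\le C'|\xi|^{1-p},
\]
where $C'$ does not depend on $n$. We now fix $n$ so that
\[
\tfrac12(n-2i_0)\min_j\kappa_j\ge\max\{8C',2\}.
\]
Then $\xi'-\xi=t(e_1+\zeta')$, with $|\zeta'|\le1/4$ and $t\ge2|\xi|^{1-p}$. So $\xi'-\xi\in\C$, which implies $\xi'\in\C$, and $\xi'_1-\xi_1\ge|\xi|^{1-p}$.
\end{proof}

We can now prove the main result.

\begin{proof}[\bf Proof of Theorem \ref{main}]
Write $M_0(\delta)$ for the constant in Proposition \ref{step}. Fix $M\ge M_0(\delta)$, large enough for Lemma \ref{start}. To prove (ii) we take $\delta_k=\delta$ for all $k\ge0$. To prove (i) we let $\delta_k\le\delta$ tend to $0$ so slowly that
\begin{equation}\label{slow}
M_0(\delta_k)^p\le M^p+2^{1-p}k\qquad\text{for all }k\ge0 .
\end{equation}
Clearly \eqref{slow} holds in both cases. Let $\theta_k$, $z_j^k$, $\gamma^k$ and $U_k$ be given by Proposition \ref{step} for $\delta_k$.

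\smallskip
\emph{The coefficient.} We define radii $R_k$ and finite sets $\mathcal Z_k\subset\g_\iota$ by
\[
R_0=1,\quad R_{k+1}=\theta_kR_k,\qquad\mathcal Z_0=\{0\},\quad\mathcal Z_{k+1}=\big\{z\,(D_{R_k}z^k_j):\ z\in\mathcal Z_k,\ \text{all }j\big\}.
\]
We then set
\[
g(x)=1+\sum_{k\ge0}\ \sum_{z\in\mathcal Z_k}\gamma^k\big(D_{1/R_k}(z^{-1}Px)\big).
\]
By (a), the sets $z\,D_{R_k}U_k$, for $k\ge0$ and $z\in\mathcal Z_k$, are pairwise disjoint. So at each point at most one term of the series is non-zero, and $|g-1|\le\delta$. If $\delta_k\to0$, the series converges uniformly and $g$ is continuous. Moreover, for $z\in\mathcal Z_k$ and $s\in\R$, \eqref{P} gives
\begin{equation}\label{selfsim}
g\big(z(se_1)D_{R_k}x\big)=1+\gamma^k(Px)\qquad\text{whenever }Px\in U_k .
\end{equation}

\emph{The induction.} Let $u$ be any minimizer in $B_2$ with coefficient $g$ and boundary values $Mx_1$. We claim that there are points $x^k=z(se_1)$, with $z\in\mathcal Z_k$, and slopes $\xi^k\in\C$ such that $u$ is flat in $B_{R_k}(x^k)$ with slope $\xi^k$, and
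\begin{equation}\label{gain}
(\xi^k_1)^p\ge M^p+2^{1-p}k,\qquad d(x^k,x^{k+1})\le R_k/2 .
\end{equation}

By Lemma \ref{start}, $u$ vanishes at a point $x^0=se_1$ with $|s|\le KM^{-p}$, and it is flat in $B_1(x^0)$ with slope $\xi^0=Me_1$. Suppose that $x^k$ and $\xi^k$ have been found. By \eqref{slow}, \eqref{selfsim} and \eqref{gain}, Proposition \ref{step} applies to $u(x^kD_{R_k}x)/R_k$. It provides a point $x'$ and a slope $\xi'$. We set $x^{k+1}=x^kD_{R_k}x'$ and $\xi^{k+1}=\xi'$. Since $\g_\iota$ is central, $x^{k+1}$ has the required form. Since $|\xi^k|\le2\xi_1^k$,
\[
(\xi_1^{k+1})^p\ge(\xi^k_1)^p+p\,(\xi_1^k)^{p-1}|\xi^k|^{1-p}\ge(\xi_1^k)^p+2^{1-p}.
\]
This proves the claim.

\smallskip
\emph{Conclusion.} The points $x^k$ converge to some $\bar x\in B_2$, with $d(\bar x,x^k)\le R_k$. By continuity, $u(\bar x)=0$. Let $c>0$ be such that $\pm ce_1\in B_1$. We evaluate $u$ at the points $x^k(\pm cR_ke_1)\in B_{2R_k}(\bar x)$. By flatness and \eqref{gain},
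\[
\sup_{B_{2R_k}(\bar x)}u^\pm\ge R_k\big(c\,\xi^k_1-2K|\xi^k|^{1-p}\big)\ge c'R_k\,k^{1/p}\qquad\text{for large }k .
\]
This proves (i). When $\delta_k\equiv\delta$ we have $R_k=\theta^k$, so $k$ is comparable to $|\log R_k|$, and (ii) follows.
\end{proof}

\begin{thebibliography}{BLU2}

\bibitem[ACF]{ACF} H. W. Alt, L. A. Caffarelli, A. Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984), 431--461.

\bibitem[ASW]{ASW} J. Andersson, H. Shahgholian, G. S. Weiss, \emph{Uniform regularity close to cross singularities in an unstable free boundary problem}, Comm. Math. Phys. 296 (2010), 251--270.

\bibitem[BLU1]{BLU1} A. Bonfiglioli, E. Lanconelli, F. Uguzzoni, \emph{Uniform Gaussian estimates for the fundamental solutions for heat operators on Carnot groups}, Adv. Differential Equations 7 (2002), 1153--1192.

\bibitem[BLU2]{BLU2} A. Bonfiglioli, E. Lanconelli, F. Uguzzoni, \emph{Stratified Lie groups and potential theory for their sub-Laplacians}, Springer, 2007.

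\bibitem[CDS]{CDS} L. A. Caffarelli, D. De Silva, O. Savin, \emph{Two-phase anisotropic free boundary problems and applications to the Bellman equation in 2D}, Arch. Ration. Mech. Anal. 228 (2018), 477--493.

\bibitem[CJK]{CJK} L. A. Caffarelli, D. Jerison, C. E. Kenig, \emph{Some new monotonicity theorems with applications to free boundary problems}, Ann. of Math. 155 (2002), 369--404.

\bibitem[CDG]{CDG} L. Capogna, D. Danielli, N. Garofalo, \emph{An embedding theorem and the Harnack inequality for nonlinear subelliptic equations}, Comm. Partial Differential Equations 18 (1993), 1765--1794.

\bibitem[CM]{CM} G. Citti, S. Mukherjee, \emph{Regularity of quasi-linear equations with H\"ormander vector fields of step two}, Adv. Math. 408 (2022).

\bibitem[DT]{DT} G. David, T. Toro, \emph{Regularity of almost minimizers with free boundary}, Calc. Var. Partial Differential Equations 54 (2015), 455--524.

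\bibitem[DS]{DS} D. De Silva, O. Savin, \emph{Lipschitz regularity of solutions to two-phase free boundary problems}, Int. Math. Res. Not. (2019), 2204--2222.

\bibitem[DK]{DK} S. Dipierro, A. L. Karakhanyan, \emph{Stratification of free boundary points for a two-phase variational problem}, Adv. Math. 328 (2018), 40--81.

\bibitem[E]{E} L. C. Evans, \emph{Quasiconvexity and partial regularity in the calculus of variations}, Arch. Rational Mech. Anal. 95 (1986), 227--252.

\bibitem[FF1]{FF1} F. Ferrari, N. Forcillo, \emph{A new glance to the Alt--Caffarelli--Friedman monotonicity formula}, Math. Eng. 2 (2020), 657--679.

\bibitem[FF2]{FF2} F. Ferrari, N. Forcillo, \emph{A counterexample to the monotone increasing behavior of an Alt--Caffarelli--Friedman formula in the Heisenberg group}, Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl. 34 (2023).

\bibitem[FFM]{FFM} F. Ferrari, N. Forcillo, E. M. Merlino, \emph{Regularity for almost minimizers of a one-phase Bernoulli-type functional in Carnot groups of step two}, Calc. Var. Partial Differential Equations 64 (2025).

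\bibitem[FG]{FG} F. Ferrari, D. Giovagnoli, \emph{Some counterexamples to Alt--Caffarelli--Friedman monotonicity formulas in Carnot groups}, Ann. Mat. Pura Appl. 204 (2025).

\bibitem[FL]{FL} F. Ferrari, C. Lederman, \emph{Lipschitz regularity of solutions to two-phase $p$-Laplacian free boundary problems with right hand side}, arXiv:2603.15024.

\bibitem[Fo]{Fo} G. B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. 13 (1975), 161--207.

\bibitem[FH]{FH} S. Friedland, W. K. Hayman, \emph{Eigenvalue inequalities for the Dirichlet problem on spheres and the growth of subharmonic functions}, Comment. Math. Helv. 51 (1976), 133--161.

\bibitem[Ga]{Ga} N. Garofalo, \emph{A note on monotonicity and Bochner formulas in Carnot groups}, Proc. Roy. Soc. Edinburgh Sect. A 153 (2023), 1543--1563.

\bibitem[GN]{GN} N. Garofalo, D.-M. Nhieu, \emph{Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces}, Comm. Pure Appl. Math. 49 (1996), 1081--1144.

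\bibitem[Gi]{Gi} E. Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.

\bibitem[HS]{HS} W. Hebisch, A. Sikora, \emph{A smooth subadditive homogeneous norm on a homogeneous group}, Studia Math. 96 (1990), 231--236.

\bibitem[MZ]{MZ} S. Mukherjee, X. Zhong, \emph{$C^{1,\alpha}$-regularity for variational problems in the Heisenberg group}, Anal. PDE 14 (2021), 567--594.

\bibitem[OV]{OV} T. Orponen, M. Villa, \emph{Sub-elliptic boundary value problems in flag domains}, Adv. Calc. Var. 16 (2023).

\bibitem[ST]{ST} N. Soave, S. Terracini, \emph{An anisotropic monotonicity formula, with applications to some segregation problems}, J. Eur. Math. Soc. 25 (2023), 3727--3765.

\end{thebibliography}

\end{document}
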